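\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{defn}{Definition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{pro}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\theoremstyle{remark}
\newtheorem{exa}[defn]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\VV}{\mathbb V}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\age}{\operatorname{age}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
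\newcommand{\cxi}{\mathtt{i}}

\title{Mirror symmetry and automorphisms via coordinate tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Chiodo and Kalashnikov showed that Berglund--H\"ubsch duality for a polynomial $x_0^k+f$ relates the eigenspaces and the fixed loci of an automorphism of order $k$ on the two sides of the mirror. We give a short proof of their theorem, in both its Landau--Ginzburg and its Calabi--Yau form. On each coordinate torus, an invertible polynomial is covered by a Fermat polynomial. It follows that the character of a $(p,q)$-class determines $q-p$, while purity determines $p+q$. Only an Euler characteristic is left to compute. It is a signed count of zero blocks in the exponent matrix, and transposition preserves it up to sign. The proof uses only classical Hodge theory and has no case analysis of chains and loops.
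\end{abstract}

\section{Introduction}
Two Calabi--Yau orbifolds of dimension $N$ are mirror partners, in the numerical sense, when the reflection $(p,q)\mapsto(N-p,q)$ exchanges their Hodge numbers. A large supply of partners comes from the work of Greene--Plesser \cite{GP}, Berglund--H\"ubsch \cite{BH} and Berglund--Henningson \cite{BHe}. One takes an invertible polynomial $W(x_0,\dots,x_n)$ of Calabi--Yau type and a group $H\subset\SL(n+1;\CC)$ of diagonal symmetries containing the grading element. These define an orbifold $\Sigma=\Sigma_{W,H}$ of dimension $n-1$. Transposing the exponent matrix $E$ of $W$ and dualising $H$ gives $\Sigma^\vee=\Sigma_{W^\vee,H^\vee}$. By Krawitz \cite{Kr} and Chiodo--Ruan \cite{CR}, the Chen--Ruan Hodge numbers of $\Sigma$ and $\Sigma^\vee$ are reflections of each other.

Suppose that $W=x_0^k+f(x_1,\dots,x_n)$. Then $s\colon x_0\mapsto e^{2\pi\cxi/k}x_0$ acts on both orbifolds. Let $H^*_{s^b}(\Sigma)$ be the age-shifted cohomology of the stack of fixed points of $s^b$. A subscript $t\in\ZZ/k$ indicates the part of weight $t$, where $s^*=e^{2\pi\cxi t/k}$, and parentheses indicate a shift of bidegree. The main theorem of Chiodo and Kalashnikov \cite{CK} has three parts. The first exchanges invariant and non-invariant classes.

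\medskip
\noindent\textbf{Theorem A} (Thm~\ref{thm:CY}, part 1). \textit{For all $p,q$,}
\[H^{p,q}_{\id}(\Sigma)_0\cong\bigoplus_{t=1}^{k-1}H^{n-1-p,q}_{\id}(\Sigma^\vee)_t.\]

The second concerns the non-invariant classes of the fixed loci.

\medskip
\noindent\textbf{Theorem B} (Thm~\ref{thm:CY}, part 3). \textit{For $0<b,t<k$,}
\[H^{p,q}_{s^b}(\Sigma)\left(\tfrac bk\right)_t\cong H^{n-2-p,q}_{s^{-t}}(\Sigma^\vee)\left(\tfrac{k-t}k\right)_{-b}.\]

The third concerns their invariant classes. It involves a correction $\overline H_{\id,i}$, defined in \eqref{eq:bar}, made of the classes of $H^*_{\id}$ whose weight is neither $0$ nor $k-i$.

\medskip
\noindent\textbf{Theorem C} (Thm~\ref{thm:CY}, part 2). \textit{For $0<i<k$,}
\[H^{p,q}_{s^i}(\Sigma)\left(\tfrac ik\right)_0\oplus\overline H^{p,q}_{\id,i}(\Sigma)\cong H^{n-2-p,q}_{s^i}(\Sigma^\vee)\left(\tfrac ik\right)_0\oplus\overline H^{n-2-p,q}_{\id,i}(\Sigma^\vee).\]

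They also prove a Landau--Ginzburg (LG) version, which needs no Calabi--Yau (CY) condition; it is Theorem~\ref{thm:LG} below.

We derive both versions from one formula. On the LG side, the classes in the sector of a symmetry $\al$ of $W$ split according to a character $\be$, which is a symmetry of $W^\vee$. Put $\delta(\al)=\age(\al)-\age(\al^{-1})$. Every class attached to $(\al,\be)$ satisfies
\[p+q=n+1+\delta(\al),\qquad q-p=\delta(\be).\]
The first equation is purity. The second holds for Fermat polynomials, hence on each coordinate torus, and hence everywhere by additivity. Since the bidegree is known, the number of classes is an Euler characteristic. It counts, with signs, the largest zero submatrices of $E$ that contain the columns in the support of $\al$ and the rows in the support of $\be$. Mirror symmetry then amounts to exchanging rows and columns.

\subsection{Relation to previous work}
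The proof in \cite{CK} has three stages. It obtains the LG/CY correspondence from Yasuda's theorem on $K$-equivalence \cite{Ya} and the orbifold Thom isomorphism of \cite{CN}. It passes to Jacobi rings and quotes the mirror theorem of Krawitz \cite{Kr} and Borisov \cite{Bo}. Finally, it follows $s$ through an enlarged state space by means of maps called the twist and the elevators. The case $k=2$ is due to Chiodo, Kalashnikov and Veniani \cite{CKV}. We assume none of these results.

The main simplification is in the second stage. The most elementary earlier treatment we know is that of Ebeling, Gusein-Zade and Takahashi \cite{EGT}, who obtain a symmetric sum over pairs of group elements of the same shape as our Theorem~\ref{thm:formula}. Following Kreuzer \cite{Kre} and Krawitz, they use the classification of invertible polynomials \cite{KS} and explicit bases of the Jacobi rings, and they treat chains, odd loops and even loops separately. Harder and Lee \cite{HL} obtain the duality from a much more general theorem on irregular Hodge numbers. Here this stage consists of Lemma~\ref{lem:torus} and a comparison of degrees.

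The ingredients have precedents. Ebeling and Gusein-Zade \cite{EG1,EG2} proved the duality for equivariant and orbifold Euler characteristics by stratifying into coordinate tori and transposing block triangular forms of $E$. Our count of zero blocks is their count. What we add is the observation that it already determines the Hodge numbers. Fermat covers go back to Shioda \cite{Sh} and were applied to these mirrors by Kelly \cite{Ke}. Adding Hodge polynomials over torus orbits is the method of \cite{DK}, used for Greene--Plesser mirrors in \cite{BD}. The difference of fibres \eqref{eq:phi} is familiar from motivic vanishing cycles, see \cite{BBS}. Our proof of the LG/CY correspondence condenses the diagram argument of \cite{CR}, itself based on \cite{BMP}, into a telescoping sum. The twist and the elevators of \cite{CK} survive as the monomial factors in \eqref{eq:hbt}.

The theorems assert isomorphisms of vector spaces, and we prove them by comparing dimensions. We do not construct a preferred isomorphism, and we do not revisit the applications to K3 surfaces.

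\subsection{Structure of the paper}
Section~\ref{s:term} fixes notation and states the three classical facts that we use. Sections~\ref{s:setup} and~\ref{s:inertia} recall the definitions. Section~\ref{s:LG} proves the LG/CY correspondence. Section~\ref{s:mirror} proves the formula above and the LG mirror theorem. Section~\ref{s:geom} deduces Theorems A, B and C.

\section{Terminology}\label{s:term}
\subsection{Conventions}
Varieties are complex and may be reducible. Cohomology has complex coefficients, and groups act on it by pullback. For a character $\be$ of a finite abelian group, $V_\be$ is the $\be$-eigenspace of a representation $V$. We put $\ep_\be=1$ if $\be$ is trivial and $\ep_\be=0$ otherwise.

\subsection{Notation}
For a space $V$ graded by $\QQ\times\QQ$ we set $V(a,b)^{p,q}=V^{p+a,q+b}$, $V(a)=V(a,a)$, and
\[h(V)=\sum_{p,q}\dim V^{p,q}\,u^pv^q,\qquad L=uv,\qquad R=v/u.\]
Thus $h(V(a,b))=u^{-a}v^{-b}h(V)$. A mixed Hodge structure is bigraded by $\mathrm{Gr}_F^p\mathrm{Gr}^W_{p+q}$.

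We write $\al=[\al_0,\dots,\al_n]$, with $0\le\al_l<1$, for the matrix $\diag(e^{2\pi\cxi\al_l})$. Its support is $\supp\al=\{l\mid\al_l\ne0\}$, and $\Fix\al$ is the complementary set of indices. We set
\[\age\al=\sum_l\al_l,\qquad\delta(\al)=\age\al-\age\al^{-1}=\sum_{l\in\supp\al}(2\al_l-1).\]
For a set of indices $I$, let $\CC^I$ be the corresponding coordinate subspace and $T_I=(\CC^\times)^I$ its open torus. In particular $T_\emptyset$ is the origin.

\subsection{Hodge polynomials}
We use the following facts.

\medskip\noindent\textbf{Additivity} (\cite{De}, \cite{DK}). Let a finite abelian group $G$ act on a quasi-projective variety $Y$. Then $H^*_c(Y)$ has a $G$-invariant mixed Hodge structure. It is compatible with the exact sequence of a closed subvariety, with the K\"unneth formula, and with $H^*_c(Y/G)=H^*_c(Y)^G$. Hence
\[e_\be(Y)=\sum_{i,p,q}(-1)^{i+p+q}\dim\big(H^i_c(Y)_\be\big)^{p,q}\,u^pv^q\]
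is additive over $G$-stable stratifications. The sign is chosen so that $e_\be(Y)=h(H^*(Y)_\be)$ when $Y$ is projective with pure cohomology. Elements of a connected group acting on $Y$ act trivially on cohomology. For instance, $e_\be(T_I)=\ep_\be(L-1)^{|I|}$ if $G$ acts by translations.

\medskip\noindent\textbf{Lefschetz theorem} (\cite{St}, \cite[\S4]{Do}). Let $Q$ be a quasi-homogeneous polynomial in $m\ge1$ variables of positive weights, with no critical point outside the origin. Let $X$ be its zero locus in the coarse weighted projective space $\PP$. Both varieties have pure cohomology satisfying Poincar\'e duality, and $H^*(\PP)$ has a basis $1,\eta,\dots,\eta^{m-1}$ with $\eta$ of type $(1,1)$. The Gysin map $H^*(X)(-1)\to H^{*+2}(\PP)$ has image $H^{>0}(\PP)$, and its kernel $H_\prim$ lies in $H^{m-2}(X)$.

\medskip\noindent\textbf{Fermat hypersurfaces} (\cite{Gr}). Let $Q=z_1^D+\dots+z_m^D$. Then $H_\prim$ is a direct sum of lines, one for each $\be\in\{\frac1D,\dots,\frac{D-1}D\}^m$ such that $a=\sum_i\be_i$ is an integer. This line has type $(m-1-a,a-1)$, and $\zeta\in\mu_D^m$ acts on it by $\prod_i\zeta_i^{D\be_i}$.

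\section{Setup}\label{s:setup}
\subsection{Non-degenerate polynomials}
Let $E=(E_{il})$ be a nonsingular matrix of nonnegative integers, with rows and columns indexed by $0,\dots,n$. It defines an \emph{invertible} polynomial and its transpose,
\[P=\sum_i\prod_lx_l^{E_{il}},\qquad P^\vee=\sum_l\prod_ix_i^{E_{il}}.\]
We call $P$ \emph{non-degenerate} if it is quasi-homogeneous, of degree $d$ for positive weights $w_0,\dots,w_n$ without common factor, and has no critical point outside the origin. As in \cite{CK}, a mirror pair consists of two non-degenerate polynomials $P$ and $P^\vee$. The \emph{Calabi--Yau condition} is $\sum_lw_l=d$. It says that the entries of $E^{-1}$ add up to $1$, so it holds for $P$ if and only if it holds for $P^\vee$.

The group $\Aut_P$ of diagonal symmetries of $P$ is $E^{-1}\ZZ^{n+1}/\ZZ^{n+1}$, in column vectors. Likewise $\Aut_{P^\vee}=\ZZ^{n+1}E^{-1}/\ZZ^{n+1}$, in row vectors. The pairing
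\[\be(\al)=e^{2\pi\cxi\,\be E\al}\]
is perfect. So we regard $\be\in\Aut_{P^\vee}$ as a character of $\Aut_P$, namely the restriction of the Laurent monomial $x^{\be E}$. The dual $H^\vee$ of a subgroup $H\subseteq\Aut_P$ is its annihilator.

For real $\theta$ put $j^\theta=\diag(e^{2\pi\cxi\theta w_l/d})$. The grading element is $j_P=j^1\in\Aut_P$, and it satisfies $\be(j_P)=\det\be$. Write $\SL_P$ for the symmetries of determinant $1$. Then $j_P\in H\subseteq\SL_P$ is equivalent to $j_{P^\vee}\in H^\vee\subseteq\SL_{P^\vee}$.

For $\al\in\Aut_P$, the restriction of $P$ to $\CC^{\Fix\al}$ has no critical point outside the origin. Indeed, at a fixed point the covector $dP$ is $\al$-invariant, so its components outside $\Fix\al$ vanish.

\subsection{Polynomials with automorphism}
We reserve the letter $W$ for a polynomial as above of the form $x_0^k+f(x_1,\dots,x_n)$. Its matrix is $E=(k)\oplus E'$, where $E'$ is the matrix of $f$. The symmetry $s=[\frac1k,0,\dots,0]$ preserves $W$ and $W^\vee$. Since $\be(s)=e^{2\pi\cxi\be_0}$, a class of character $\be$ has weight $k\be_0$.

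If $W$ is Calabi--Yau, then for degree reasons it has no monomial $x_l$ or $x_lx_{l'}$ with $l\neq l'$. In that case it is well known that $W^\vee$ is automatically non-degenerate \cite{KS}. This only serves to make the statements meaningful, and the classification plays no part in the proofs.

\section{Inertia}\label{s:inertia}
Let $j_P\in H\subseteq\Aut_P$ and $g\in\Aut_P$. Embed $\GG_m$ in the diagonal torus with weights $w_l$. The stacks of interest are
\[\VV_H=[\CC^{n+1}/H],\qquad\FF_{P,H}=[P^{-1}(1)/H],\qquad\Sigma_{P,H}=[(P^{-1}(0)\setminus0)/H\GG_m].\]
The $g$-orbifold cohomology $H^*_g$ of \cite[\S4]{CK} is the cohomology of the fibre product of the graph of $g$ with the diagonal, shifted by the age. For each quotient $[U/\Gamma]$ above, this fibre product is $\bigsqcup_{\gamma\in g\Gamma}[U^\gamma/\Gamma]$. The age is that of $\gamma$ acting on the tangent space of the stack.

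Thus the LG state space $\Hcal_g=H^*_g(\VV_H,\FF_{P,H})$ is
\begin{equation}\label{eq:LG}
\Hcal_g=\bigoplus_{\al\in gH}H^*\big(\CC^{\Fix\al},\,\CC^{\Fix\al}\cap P^{-1}(1)\big)^H(-\age\al).
\end{equation}

An element of $gH\GG_m$ that fixes a nonzero vector has the form $\gamma=\al j^\theta$ with $\al\in gH$ and $0\le\theta<1$. This expression is unique, because $P\circ\gamma=e^{2\pi\cxi\theta}P$. The same equation shows that $\gamma$ acts by $e^{2\pi\cxi\theta}$ on the normal line to $P^{-1}(0)$ at a nonzero fixed point. It acts trivially along the $\GG_m$-orbit, so its age on $\Sigma_{P,H}$ is $a(\gamma)=\age\gamma-\theta$. Let $X_\gamma$ be the zero locus of $P$ in the coarse weighted projective space of $\CC^{\Fix\gamma}$. Then
\begin{equation}\label{eq:CY}
H^*_g(\Sigma_{P,H})=\bigoplus_{\gamma=\al j^\theta}H^*(X_\gamma)^H(-a(\gamma)).
\end{equation}

The group $\Aut_P$ acts on every summand of \eqref{eq:LG} and \eqref{eq:CY}. Taking $H$-invariants means keeping the characters $\be\in H^\vee$, all of which are trivial on $j_P$.

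Finally, for $P=W$ and $0<i<k$, the correction term of \cite{CK} is
\begin{equation}\label{eq:bar}
\overline H_{\id,i}(\Sigma)=\bigoplus_{0<t<k-i}H^*_{\id}(\Sigma)(1,0)_t\ \oplus\bigoplus_{k-i<t<k}H^*_{\id}(\Sigma)(0,1)_t.
\end{equation}
The same expression with $\Hcal_{\id}$ in place of $H^*_{\id}(\Sigma)$ defines $\overline\Hcal_{\id,i}$.

\section{Landau--Ginzburg state space}\label{s:LG}
\subsection{A single sector}
For a $G$-invariant function $Q$ on a variety $Y$, put
\begin{equation}\label{eq:phi}
\phi_\be(Y,Q)=e_\be\big(Y\cap Q^{-1}(0)\big)-e_\be\big(Y\cap Q^{-1}(1)\big).
\end{equation}
This is additive in $Y$, and it computes the summands of \eqref{eq:LG}.

\begin{lem}\label{lem:sector}
Let $Q$ and $X$ be as in the Lefschetz theorem, but allow $m=0$, $Q=0$. Let a finite abelian group act diagonally on $\CC^m$ and preserve $Q$. Suppose that one of its elements $j$ acts as the grading element of $Q$, and let $\be$ be a character with $\be(j)=1$. Then
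\begin{align}
h\big(H^*(\CC^m,Q^{-1}(1))_\be\big)&=\phi_\be(\CC^m,Q),\label{eq:rel}\\
h\big(H^*(X)_\be\big)&=L^{-1}\phi_\be(\CC^m,Q)+\ep_\be\frac{L^{m-1}-1}{L-1}.\label{eq:proj}
\end{align}
Moreover, $\phi_\be(\CC^m,Q)$ equals $\ep_\be$ if $m=0$ and $L\,h((H_\prim)_\be)$ if $m\ge1$. In particular it is homogeneous of degree $m$, with nonnegative coefficients.
\end{lem}
\begin{proof}
If $m=0$, then $X$ and $Q^{-1}(1)$ are empty and the claims are immediate. Let $m\ge1$ and $\Pi=h((H_\prim)_\be)$. The Lefschetz theorem gives
\[e_\be(X)=h(H^*(X)_\be)=\Pi+\ep_\be\frac{L^{m-1}-1}{L-1}.\]
In each $T_I$ with $I\ne\emptyset$, the image of $\GG_m$ is a subtorus, hence a direct factor. So $T_I\cap Q^{-1}(0)$ is equivariantly the product of $\CC^\times$ and the corresponding stratum of $X$. Also $Q^{-1}(1)/\langle j\rangle=\PP\setminus X$. Therefore
\begin{align*}
e_\be(Q^{-1}(0))&=\ep_\be+(L-1)e_\be(X)=\ep_\be L^{m-1}+(L-1)\Pi,\\
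e_\be(Q^{-1}(1))&=e_\be(\PP)-e_\be(X)=\ep_\be L^{m-1}-\Pi.
\end{align*}
Hence $\phi_\be(\CC^m,Q)=L\Pi$, and \eqref{eq:proj} follows. Since $\CC^m$ is contractible, the space in \eqref{eq:rel} is the $\be$-part of the reduced cohomology of $\PP\setminus X$. By the Gysin sequence it is $(H_\prim)_\be(-1)$, whose polynomial is $L\Pi$.
\end{proof}

For $\be\in H^\vee$, equation \eqref{eq:LG} now reads
\begin{equation}\label{eq:LGphi}
h\big((\Hcal_g)_\be\big)=\sum_{\al\in gH}L^{\age\al}\,\phi_\be(\CC^{\Fix\al},P).
\end{equation}

\subsection{Landau--Ginzburg/Calabi--Yau correspondence}
\begin{pro}\label{pro:LGCY}
If $P$ is Calabi--Yau, then $H^{p,q}_g(\Sigma_{P,H})_\be\cong(\Hcal_g^{p+1,q+1})_\be$ for all $\be\in H^\vee$.
\end{pro}
\begin{proof}
For $\gamma=\al j^\theta$ as in \eqref{eq:CY}, put $r(\gamma)=|\Fix\gamma|$ if $\theta\ne0$, and $r(\gamma)=|\Fix\gamma|-1$ if $\theta=0$. If $\theta\ne0$, then $P$ vanishes on $\CC^{\Fix\gamma}$, so $X_\gamma$ is a weighted projective space of dimension $r(\gamma)-1$, possibly empty. If $\theta=0$, we apply \eqref{eq:proj}. Summing and using \eqref{eq:LGphi}, we get
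\[h\big(H^*_g(\Sigma_{P,H})_\be\big)=L^{-1}h\big((\Hcal_g)_\be\big)+\frac{\ep_\be}{L-1}\sum_\gamma\big(L^{a(\gamma)+r(\gamma)}-L^{a(\gamma)}\big).\]
The elements $\gamma$ form finitely many disjoint circles, each parametrised by $\tau\mapsto\al j^\tau$ with $\tau$ real. Writing $\{\cdot\}$ for the fractional part, we have
\[a(\al j^\tau)=\sum_l\Big\{\al_l+\tau\frac{w_l}d\Big\}-\{\tau\}.\]
Since $\sum_lw_l=d$, this is a step function of $\tau$. At $\gamma$ its left limit is $a(\gamma)+r(\gamma)$ and its right limit is $a(\gamma)$. So the sum over $\gamma$ telescopes to zero on each circle.
\end{proof}

\section{Mirror symmetry on coordinate tori}\label{s:mirror}
\subsection{A single torus}
For a set $I$ of columns of $E$, let $J(I)$ be the set of rows that vanish outside $I$. These are the monomials of $P$ that survive on $T_I$. The rows are linearly independent, so $|J(I)|\le|I|$.

\begin{lem}\label{lem:torus}
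Let $\be\in\SL_{P^\vee}$ and $J=J(I)$. If $\supp\be\not\subseteq J$, then $\phi_\be(T_I,P)=0$. Otherwise
\[\phi_\be(T_I,P)=(-1)^{|J|-|\supp\be|}\,(L-1)^{|I|-|J|}\,u^{\age\be^{-1}}v^{\age\be}.\]
\end{lem}
\begin{proof}
The surviving monomials define a homomorphism $\pi\colon T_I\to T_J$. Its matrix has independent rows, so it has a right inverse over $\QQ$. Clearing denominators gives an integer $D\ge2$ and a homomorphism $\sigma\colon T_J\to T_I$ with $\pi(\sigma(z))=z^D$. Let $K=\ker\pi$ and $F=\sum_{i\in J}z_i^D$. The map
\[K\times T_J\to T_I,\qquad(\kappa,z)\mapsto\kappa\,\sigma(z)\]
is onto, has kernel $\{(\sigma(\zeta)^{-1},\zeta)\mid\zeta\in\mu_D^J\}$, and pulls $P$ back to $F(z)$. So for $c=0,1$,
\begin{equation}\label{eq:cover}
H^*_c\big(T_I\cap P^{-1}(c)\big)=\Big[H^*_c(K)\otimes H^*_c\big(T_J\cap F^{-1}(c)\big)\Big]^{\mu_D^J}.
\end{equation}
The group $\Aut_P$ fixes every monomial of $P$, so it acts through translations of the factor $K$.

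The group $K$ is the product of a torus $K^0$ of dimension $|I|-|J|$ and a finite group. Under translations, $H^*_c(K)$ is therefore a sum of copies of $H^*_c(K^0)$, one for each character of $K$ of finite order. The character group of $K$ is $\ZZ^I/\ZZ^JE$. Its torsion elements are the monomials $x^{\be E}$ with $\be\in\QQ^J/\ZZ^J$ and $\be E$ integral. They are thus indexed by the $\be\in\Aut_{P^\vee}$ with $\supp\be\subseteq J$. The monomial $x^{\be E}$ restricts to the character $\be$ of $\Aut_P$, which proves the first claim.

Now let $\supp\be\subseteq J$. The value of $x^{\be E}$ at $\sigma(\zeta)$ is $\prod_i\zeta_i^{D\be_i}$, and we denote this character of $\mu_D^J$ by $\be$ as well. The $\be$-part of \eqref{eq:cover} is then $H^*_c(K^0)\otimes H^*_c(T_J\cap F^{-1}(c))_\be$. By inclusion--exclusion,
\[\phi_\be(T_I,P)=(L-1)^{|I|-|J|}\phi_\be(T_J,F)=(L-1)^{|I|-|J|}\sum_{B\subseteq J}(-1)^{|J|-|B|}\phi_\be(\CC^B,F).\]
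Since $\age\be$ is an integer, Lemma~\ref{lem:sector} applies to each $(\CC^B,F)$. By the description of Fermat hypersurfaces, only $B=\supp\be$ contributes. For this $B$ we have $\phi_\be(\CC^B,F)=u^{|B|-\age\be}v^{\age\be}$, and $|B|-\age\be=\age\be^{-1}$.
\end{proof}

\subsection{Mirror duality}
\begin{defn}
A \emph{zero block} of $E$ is a pair $(A,B)$, with $A$ a set of columns and $B$ a set of rows, such that $|A|+|B|$ is the number of rows of $E$ and $E_{il}=0$ for all $i\in B$, $l\in A$. Either set may be empty. For $\al\in\Aut_P$ and $\be\in\Aut_{P^\vee}$, put
\[m_E(\al,\be)=\Big|\sum(-1)^{|B|}\Big|,\]
where the sum runs over the zero blocks with $A\supseteq\supp\al$ and $B\supseteq\supp\be$.
\end{defn}
Transposition exchanges $A$ and $B$, and $|A|+|B|$ is constant. Hence
\begin{equation}\label{eq:sym}
m_E(\al,\be)=m_{E^T}(\be,\al).
\end{equation}

\begin{thm}\label{thm:formula}
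Let $j_P\in H\subseteq\Aut_P$, $g\in\Aut_P$ and $\be\in H^\vee$. Then
\[h\big((\Hcal_g)_\be\big)=L^{(n+1)/2}\sum_{\al\in gH}m_E(\al,\be)\,L^{\delta(\al)/2}R^{\delta(\be)/2}.\]
\end{thm}
\begin{proof}
Consider the term of \eqref{eq:LGphi} indexed by $\al$,
\[L^{\age\al}\phi_\be(\CC^{\Fix\al},P)=L^{\age\al}\sum_{I\subseteq\Fix\al}\phi_\be(T_I,P).\]
By Lemma~\ref{lem:sector}, each monomial $u^pv^q$ on the left has $p+q=2\age\al+|\Fix\al|=n+1+\delta(\al)$, and its coefficient is nonnegative. By Lemma~\ref{lem:torus}, each monomial on the right has $q-p=\delta(\be)$. So this term is a nonnegative multiple of $L^{(n+1+\delta(\al))/2}R^{\delta(\be)/2}$.

To find the coefficient, set $u=v=1$. The sets $I\subseteq\Fix\al$ that contribute are those with $|J(I)|=|I|$ and $J(I)\supseteq\supp\be$. Each gives $(-1)^{|J(I)|}$, times the common sign $(-1)^{|\supp\be|}$. The pairs $(I^c,J(I))$ with $|J(I)|=|I|$ are exactly the zero blocks, because any zero block $(I^c,B)$ has $B\subseteq J(I)$ and $|B|=|I|\ge|J(I)|$. The coefficient is therefore $m_E(\al,\be)$.
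\end{proof}

The substitution $u\mapsto u^{-1}$ exchanges $L$ and $R$. So Theorem~\ref{thm:formula} for $g=\id$, together with \eqref{eq:sym}, already gives the usual Berglund--H\"ubsch duality of Hodge numbers.

\subsection{Mirror symmetry on the Landau--Ginzburg side}
It remains to separate the variable $x_0$ from the others.

\begin{thm}[{\cite[\S6.4]{CK}}]\label{thm:LG}
Let $W=x_0^k+f(x_1,\dots,x_n)$ and $W^\vee$ be a mirror pair of invertible polynomials, and let $j_W\in H\subseteq\SL_W$. Write $\Hcal_g$ and $\Hcal^\vee_g$ for the state spaces of $(W,H)$ and $(W^\vee,H^\vee)$. For $0<i,b,t<k$ and all $p,q\in\QQ$:
\begin{enumerate}
\item $(\Hcal_{\id})^{p,q}_0\cong\bigoplus_{a=1}^{k-1}(\Hcal^\vee_{\id})^{n+1-p,q}_a$;
\item $\big[\Hcal_{s^i}(\frac ik)_0\oplus\overline\Hcal_{\id,i}\big]^{p,q}\cong\big[\Hcal^\vee_{s^i}(\frac ik)_0\oplus\overline\Hcal^\vee_{\id,i}\big]^{n-p,q}$;
\item $\Hcal_{s^b}(\frac bk)^{p,q}_t\cong\Hcal^\vee_{s^{-t}}(\frac{k-t}k)^{n-p,q}_{-b}$.
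\end{enumerate}
\end{thm}
\begin{proof}
Let $(A,B)$ be a zero block of $E=(k)\oplus E'$. The index $0$ is not in both sets, since $k\ne0$. It is in one of them, since otherwise $E'$ would have $|B|$ rows supported in $|B|-1$ columns. So the zero blocks of $E$ are those of $E'$ with $0$ added either to $A$ or to $B$. In the sum defining $m_E(\al,\be)$, the first choice is allowed when $\be_0=0$ and the second when $\al_0=0$, and the two have opposite signs. If a prime denotes deletion of the $0$th entry, we obtain
\begin{equation}\label{eq:split}
m_E(\al,\be)=\begin{cases}m_{E'}(\al',\be')&\text{if exactly one of $\al_0,\be_0$ is zero,}\\0&\text{otherwise.}\end{cases}
\end{equation}

For $x,y\in\ZZ/k$ put
\[V_{x,y}=L^{n/2}\sum_{\substack{\al\in H,\ k\al_0\equiv x\\ \be\in H^\vee,\ k\be_0\equiv y}}m_{E'}(\al',\be')\,L^{\delta(\al')/2}R^{\delta(\be')/2}.\]
Let $h_{b,t}=h((\Hcal_{s^b})_t)$ for $0\le b,t<k$. Multiplication by $s^b$ adds $b$ to $k\al_0$ modulo $k$ and leaves $\al'$ unchanged. A nonzero $0$th entry $a/k$ contributes $a/k-1/2$ to $\delta/2$. Since $u=L^{1/2}R^{-1/2}$, Theorem~\ref{thm:formula} and \eqref{eq:split} give
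\begin{equation}\label{eq:hbt}
h_{b,0}=\sum_{a=1}^{k-1}L^{a/k}V_{a-b,0},\qquad h_{b,t}=uR^{t/k}V_{-b,t}\quad(0<t<k).
\end{equation}
The same formulae hold for the polynomials $h^\vee_{b,t}$ and $V^\vee_{x,y}$ of the mirror. The reflection $p\mapsto n-p$ acts on polynomials by $\psi^*(u,v)=u^n\psi(u^{-1},v)$. By \eqref{eq:sym} for $E'$,
\begin{equation}\label{eq:star}
\big(L^\lambda R^\rho\,V_{x,y}\big)^*=L^\rho R^\lambda\,V^\vee_{y,x}\qquad(\lambda,\rho\in\QQ).
\end{equation}
The three claims now follow from \eqref{eq:hbt} and \eqref{eq:star}.

(1) We have $u\,h_{0,0}^*=\sum_{a=1}^{k-1}uR^{a/k}V^\vee_{0,a}=\sum_{a=1}^{k-1}h^\vee_{0,a}$.

(2) The polynomial of the space on the left is
\begin{multline*}
L^{-i/k}h_{i,0}+\sum_{0<t<k-i}u^{-1}h_{0,t}+\sum_{k-i<t<k}v^{-1}h_{0,t}\\
=V_{0,0}+\sum_{\substack{-i<c<k-i\\c\ne0}}\big(L^{c/k}V_{c,0}+R^{c/k}V_{0,c}\big),
\end{multline*}
where we have put $c=a-i$, $c=t$ and $c=t-k$ in the three terms respectively. The reflection takes this to the same expression in $V^\vee$.

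(3) The polynomial of the space on the left is $L^{-b/k}h_{b,t}=L^{1/2-b/k}R^{t/k-1/2}V_{-b,t}$. Its reflection is
\[L^{t/k-1/2}R^{1/2-b/k}V^\vee_{t,-b}=L^{-(k-t)/k}h^\vee_{k-t,k-b}.\qedhere\]
\end{proof}

\section{Geometric mirror symmetry}\label{s:geom}
\begin{thm}[{\cite[\S7]{CK}}]\label{thm:CY}
Let $W=x_0^k+f(x_1,\dots,x_n)$ be invertible, non-degenerate and Calabi--Yau, and let $j_W\in H\subseteq\SL_W$. Put $\Sigma=\Sigma_{W,H}$ and $\Sigma^\vee=\Sigma_{W^\vee,H^\vee}$. For $0<i,b,t<k$ and all $p,q\in\QQ$:
\begin{enumerate}
\item $H^{p,q}_{\id}(\Sigma)_0\cong\bigoplus_{a=1}^{k-1}H^{n-1-p,q}_{\id}(\Sigma^\vee)_a$;
\item $H^{p,q}_{s^i}(\Sigma)(\frac ik)_0\oplus\overline H^{p,q}_{\id,i}(\Sigma)\cong H^{n-2-p,q}_{s^i}(\Sigma^\vee)(\frac ik)_0\oplus\overline H^{n-2-p,q}_{\id,i}(\Sigma^\vee)$;
\item $H^{p,q}_{s^b}(\Sigma)(\frac bk)_t\cong H^{n-2-p,q}_{s^{-t}}(\Sigma^\vee)(\frac{k-t}k)_{-b}$.
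\end{enumerate}
\end{thm}
\begin{proof}
Take Theorem~\ref{thm:LG} in bidegree $(p+1,q+1)$ and apply Proposition~\ref{pro:LGCY} to both sides. That proposition respects characters, hence weights, and lowers both degrees by one.
\end{proof}

\begin{exa}
Let $W=x_0^3+x_1^2x_2+x_1x_2^2=W^\vee$ and $H=H^\vee=\langle[\frac13,\frac13,\frac13]\rangle$. The matrix $E'$ has no zero entry, so its only zero blocks are $(\{1,2\},\emptyset)$ and $(\emptyset,\{1,2\})$, both with sign $+1$. Thus $m_{E'}(\al',\be')$ is $2$, $1$ or $0$ according as both, one or neither of $\al',\be'$ is trivial. The nonzero polynomials $V_{x,y}$ are
\[V_{0,0}=2L,\qquad V_{\pm1,0}=L^{1\mp1/3},\qquad V_{0,\pm1}=LR^{\mp1/3}.\]
Dividing \eqref{eq:hbt} by $L$, we find that the cubic curve $\Sigma$ has Hodge polynomials $1+uv$, $u$ and $v$ in weights $0$, $1$ and $2$. We also find $h(H^*_s(\Sigma))=3L^{1/3}$, which records the three fixed points on the line $x_0=0$, each of age $\frac13$. The multiplicity $2$, which makes even loops a separate case in \cite{EGT}, comes here from two zero blocks of the same sign.
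\end{exa}

\begin{thebibliography}{99}\small
\bibitem{BD} V.~Batyrev and D.~Dais, \emph{Strong McKay correspondence, string-theoretic Hodge numbers and mirror symmetry}, Topology 35 (1996).
\bibitem{BBS} K.~Behrend, J.~Bryan and B.~Szendr\H{o}i, \emph{Motivic degree zero Donaldson--Thomas invariants}, Invent. Math. 192 (2013).
\bibitem{BHe} P.~Berglund and M.~Henningson, \emph{Landau--Ginzburg orbifolds, mirror symmetry and the elliptic genus}, Nuclear Phys. B 433 (1995).
\bibitem{BH} P.~Berglund and T.~H\"ubsch, \emph{A generalized construction of mirror manifolds}, Nuclear Phys. B 393 (1993).
\bibitem{BMP} S.~Boissi\`ere, \'E.~Mann and F.~Perroni, \emph{A model for the orbifold Chow ring of weighted projective spaces}, Comm. Algebra 37 (2009).
\bibitem{Bo} L.~Borisov, \emph{Berglund--H\"ubsch mirror symmetry via vertex algebras}, Comm. Math. Phys. 320 (2013).
\bibitem{CK} A.~Chiodo and E.~Kalashnikov, \emph{Mirror symmetry and automorphisms}, arXiv:1907.11785.
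\bibitem{CKV} A.~Chiodo, E.~Kalashnikov and D.~C.~Veniani, \emph{Semi-Calabi--Yau orbifolds and mirror pairs}, arXiv:1509.06685.
\bibitem{CN} A.~Chiodo and J.~Nagel, \emph{The hybrid Landau--Ginzburg models of Calabi--Yau complete intersections}, arXiv:1506.02989.
\bibitem{CR} A.~Chiodo and Y.~Ruan, \emph{LG/CY correspondence: the state space isomorphism}, Adv. Math. 227 (2011).
\bibitem{DK} V.~Danilov and A.~Khovanskii, \emph{Newton polyhedra and an algorithm for computing Hodge--Deligne numbers}, Math. USSR-Izv. 29 (1987).
\bibitem{De} P.~Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974).
\bibitem{Do} I.~Dolgachev, \emph{Weighted projective varieties}, in Lecture Notes in Math. 956, Springer, 1982.
\bibitem{EG1} W.~Ebeling and S.~M.~Gusein-Zade, \emph{Saito duality between Burnside rings for invertible polynomials}, arXiv:1105.1964.
\bibitem{EG2} W.~Ebeling and S.~M.~Gusein-Zade, \emph{Orbifold Euler characteristics for dual invertible polynomials}, arXiv:1107.5542.
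\bibitem{EGT} W.~Ebeling, S.~M.~Gusein-Zade and A.~Takahashi, \emph{Orbifold E-functions of dual invertible polynomials}, arXiv:1509.04101.
\bibitem{GP} B.~Greene and M.~R.~Plesser, \emph{Duality in Calabi--Yau moduli space}, Nuclear Phys. B 338 (1990).
\bibitem{Gr} P.~Griffiths, \emph{On the periods of certain rational integrals I, II}, Ann. of Math. 90 (1969).
\bibitem{HL} A.~Harder and S.~Lee, \emph{Irregular Hodge numbers of stacky Clarke mirror pairs}, arXiv:2408.09016.
\bibitem{Ke} T.~Kelly, \emph{Berglund--H\"ubsch--Krawitz mirrors via Shioda maps}, arXiv:1304.3417.
\bibitem{Kr} M.~Krawitz, \emph{FJRW rings and Landau--Ginzburg mirror symmetry}, arXiv:0906.0796.
\bibitem{Kre} M.~Kreuzer, \emph{The mirror map for invertible LG models}, Phys. Lett. B 328 (1994).
\bibitem{KS} M.~Kreuzer and H.~Skarke, \emph{On the classification of quasihomogeneous functions}, Comm. Math. Phys. 150 (1992).
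\bibitem{Sh} T.~Shioda, \emph{An explicit algorithm for computing the Picard number of certain algebraic surfaces}, Amer. J. Math. 108 (1986).
\bibitem{St} J.~Steenbrink, \emph{Intersection form for quasi-homogeneous singularities}, Compositio Math. 34 (1977).
\bibitem{Ya} T.~Yasuda, \emph{Twisted jets, motivic measures and orbifold cohomology}, Compositio Math. 140 (2004).
\end{thebibliography}

\end{document}
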